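\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\title{Removable edges in $k$-factor-critical graphs and a conjecture of Favaron and Shi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{$k$-factor-critical} if deleting any $k$ of its vertices leaves a graph with a perfect matching. In 1998, Favaron and Shi asked whether every edge-minimal $k$-factor-critical graph has a vertex of degree $k+1$, in analogy with Halin's theorem on minimally $k$-connected graphs. We prove that this is true for every $k\ge1$. Equivalently, every $k$-factor-critical graph $G$ with $\delta(G)\ge k+2$ has an edge $e$ such that $G-e$ is $k$-factor-critical. The proof goes through an analogue of Mader's cycle theorem: in a $(k+1)$-connected $k$-factor-critical graph, every cycle whose vertices have degree at least $k+2$ contains an edge whose deletion preserves both properties. It follows that a $(k+1)$-connected minimal $k$-factor-critical graph of order $n$ has at least $(kn+2)/(2k+1)$ vertices of degree $k+1$.
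\end{abstract}

\section{Introduction}

We work with finite simple graphs. The degree of a vertex $v$ in a graph $G$ is $d_G(v)$, and the minimum degree of $G$ is $\delta(G)$. Components are identified with their vertex sets, and $o(G)$ is the number of components of $G$ of odd order. A \emph{vertex cut} is a set of vertices whose deletion leaves a disconnected graph. Throughout, $k$ is a positive integer.

Halin \cite{halin} showed in 1969 that a $k$-connected graph of minimum degree greater than $k$ always has an edge that can be deleted without destroying $k$-connectivity. Three years later, Mader found such an edge on every cycle that avoids the vertices of degree $k$.

\begin{theorem}[Mader \cite{mader}]\label{thm:mader}
Let $C$ be a cycle in a $k$-connected graph $G$. If every vertex of $C$ has degree at least $k+1$ in $G$, then $G-e$ is $k$-connected for some edge $e$ of $C$.
\end{theorem}

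Halin's theorem has recently been extended from single edges to matchings and trees; see \cite{ckp,cj} and the references there. Here we keep to a single edge and change the property that has to be preserved.

A graph $G$ with at least $k+2$ vertices is \emph{$k$-factor-critical} if $G-S$ has a perfect matching for every set $S$ of $k$ vertices. The notion is due to Favaron \cite{favaron} and Yu \cite{yu}. For $k=1$ and $k=2$ it gives the factor-critical and the bicritical graphs, which are the building blocks of the classical decompositions of matching theory \cite{lp}. A $k$-factor-critical graph $G$ is \emph{minimal} if there is no edge $e$ for which $G-e$ is $k$-factor-critical.

Every $k$-factor-critical graph has minimum degree at least $k+1$, since a vertex of smaller degree can be isolated by deleting $k$ vertices. Favaron and Shi asked whether this bound is attained in every minimal graph. Their question was restated as a conjecture in \cite{zwl}.

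\begin{conjecture}[Favaron and Shi \cite{fs}]\label{conj:fs}
Every minimal $k$-factor-critical graph has minimum degree $k+1$.
\end{conjecture}

For graphs of order $n$, Favaron and Shi verified the cases $k\in\{1,n-6,n-4,n-2\}$. Guo and Zhang \cite{gz1,gz2} added $k=n-8$ and $k=n-10$, and Guo, Wu, and Zhang \cite{gwz} settled $k=2$ using the theory of bricks. The conjecture has also been proved for planar graphs \cite{llz} and for claw-free graphs. In the latter case a counting version is known.

\begin{theorem}[Guo, Li, Lu, and Zhang \cite{gllz}]\label{thm:claw}
Conjecture~\ref{conj:fs} holds for claw-free graphs. Moreover, a $(k+1)$-connected claw-free minimal $k$-factor-critical graph of order $n$ has at least $\frac{k-1}{2k}n$ vertices of degree $k+1$.
\end{theorem}

As far as we know, the conjecture has remained open for every fixed $k\ge3$. Our main result proves it in full.

\begin{theorem}\label{thm:main}
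For every $k\ge1$, every $k$-factor-critical graph $G$ with $\delta(G)\ge k+2$ has an edge $e$ such that $G-e$ is $k$-factor-critical.
\end{theorem}

We deduce Theorem~\ref{thm:main} from the following counterpart of Theorem~\ref{thm:mader}.

\begin{theorem}\label{thm:cycle}
Let $C$ be a cycle in a $(k+1)$-connected $k$-factor-critical graph $G$. If every vertex of $C$ has degree at least $k+2$ in $G$, then $C$ has an edge $e$ such that $G-e$ is $(k+1)$-connected and $k$-factor-critical.
\end{theorem}

Mader's counting argument now removes the claw-free hypothesis from the second part of Theorem~\ref{thm:claw} and improves the constant.

\begin{corollary}\label{cor:count}
Let $G$ be a $(k+1)$-connected minimal $k$-factor-critical graph of order $n$. Then the vertices of degree at least $k+2$ induce a forest, and $G$ has at least $(kn+2)/(2k+1)$ vertices of degree $k+1$.
\end{corollary}

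\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:cycle}. Let $\ell$ be the number of vertices of degree $k+1$. We may assume that $\ell<n$. The forest has at most $n-\ell-1$ edges, so at least $(k+2)(n-\ell)-2(n-\ell-1)$ edges leave it. Hence $(k+1)\ell\ge k(n-\ell)+2$.
\end{proof}

Our starting point is the method of Chu, Kim, and Park \cite{ckp}. They attach to each non-removable edge of a $k$-connected graph a \emph{witness}, which consists of a small cut and its two sides, and they examine how the witnesses of two edges with a common end overlap. Overlap arguments of this kind go back to Halin and Mader, and the idea of following a strictly increasing quantity around a cycle is Mader's \cite{mader}.

In our setting the cut of a witness comes from Tutte's theorem. It can be arbitrarily large and can leave many odd components, and the intersection of two odd components need not be odd. We therefore use the parity of a component only when it lies entirely inside a component of the other witness, and we control all other intersections by one count. The quantity that increases around a cycle is the size of a side plus the size of the cut.

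Section~\ref{sec:witness} defines witnesses and gives the basic facts about a pair of them. Theorem~\ref{thm:cycle} is proved in Section~\ref{sec:cycle}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:concluding} contains two further consequences and an example.

\section{Witnesses in $k$-factor-critical graphs}\label{sec:witness}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:cycle} use two known results. The first is Tutte's theorem \cite{tutte}: if a graph $H$ of even order has no perfect matching, then $o(H-Y)\ge|Y|+2$ for some $Y\subseteq V(H)$. The second is that every $k$-factor-critical graph is $k$-connected \cite{favaron}.

\begin{observation}\label{obs:surplus}
Let $G$ be a $k$-factor-critical graph and let $X\subseteq V(G)$. If $|X|\ge k$ or $X$ is a vertex cut, then $|X|\ge k+o(G-X)$.
\end{observation}

\begin{proof}
In both cases $X$ contains a set $S$ of size $k$. A perfect matching of $G-S$ matches some vertex of each odd component of $G-X$ to a vertex of $X\setminus S$.
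\end{proof}

Let $uv$ be an edge of a $k$-factor-critical graph $G$. Let $X\subseteq V(G)\setminus\{u,v\}$ with $|X|\ge k$, and suppose that $u$ and $v$ lie in distinct components $A$ and $B$ of $G-uv-X$, respectively. We call the components of $G-uv-X$ the \emph{pieces} of $X$, and the odd pieces other than $A$ and $B$ the \emph{satellites} of $X$. The tuple $(u,v,X,A,B)$ is a \emph{witness} for $uv$ if
\begin{itemize}
\item[(W1)] $X$ has at least $|X|-k$ satellites, and
\item[(W2)] $|X|=k$ or $|B|$ is odd.
\end{itemize}
A witness for $uv$ is \emph{smallest} if $|X|$ is minimum among all witnesses for $uv$.

For brevity, a graph is called \emph{$k$-firm} if it is $(k+1)$-connected and $k$-factor-critical. An edge $e$ of a $k$-firm graph $G$ is \emph{essential} if $G-e$ is not $k$-firm.

\begin{observation}\label{obs:witness}
Let $uv$ be an edge of a $k$-factor-critical graph $G$.
\begin{itemize}
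\item[(i)] If $(u,v,X,A,B)$ is a witness, then $X$ has exactly $|X|-k$ satellites and $|A|+|B|$ is even. In particular, $(v,u,X,B,A)$ is also a witness.
\item[(ii)] If $(u,v,X,A,B)$ is a witness with $|B|$ odd, and $S\subseteq X$ has size $k$, then every perfect matching of $G-S$ contains $uv$.
\item[(iii)] If $G-uv$ is not $k$-factor-critical, then $uv$ has a witness in which $|A|$ and $|B|$ are odd.
\item[(iv)] If $G$ is $k$-firm and $uv$ is essential, then $uv$ has a witness.
\end{itemize}
\end{observation}

\begin{proof}
The satellites and the set $A\cup B$ are components of $G-X$, so (i) follows from (W1) and Observation~\ref{obs:surplus}. In (ii) we have $o(G-uv-X)=|X\setminus S|+2$ by (i), so $G-uv-S$ has no perfect matching.

For (iii), choose a set $S$ of size $k$ such that $G-uv-S$ has no perfect matching. Tutte's theorem gives $X\supseteq S$ with $o(G-uv-X)\ge|X|-k+2$. Since $o(G-X)\le|X|-k$, the deletion of $uv$ splits an even component of $G-X$ into two odd components $A$ and $B$. This gives the required witness.

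For (iv), we may assume by (iii) that $G-uv$ is $k$-factor-critical. It is then $k$-connected but not $(k+1)$-connected, so it has a vertex cut $X$ of size $k$. As $G-X$ is connected, $X$ separates $u$ from $v$ in $G-uv$. Conditions (W1) and (W2) hold because $|X|=k$.
\end{proof}

We next consider two witnesses at a common vertex. Each statement of the following lemma also holds with the two witnesses interchanged.

\begin{lemma}\label{lem:overlap}
Let $G$ be a $k$-firm graph, and let $(u,v,X,A,B)$ and $(u,w,X',A',B')$ be smallest witnesses for distinct edges $uv$ and $uw$. Put
\[
Z=X\cap X',\qquad d=k-|Z|,
\]
and let $a$ be the number of satellites of $X$ contained in $A'$.
\begin{itemize}
\item[(i)] We have $d\ge0$. If $d=0$, then $X\subseteq X'$ or $X'\subseteq X$.
\item[(ii)] Every satellite of $X$ disjoint from $X'$ is contained in a piece of $X'$. If a piece $D'$ of $X'$ contains $m\ge1$ satellites of $X$, then $|D'\cap X|\ge d+m$.
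\item[(iii)] If $B\cap X'=\emptyset$, then $B\subseteq A'$ and $|A'\cap X|\ge d+a$. If equality holds here, then $X\subseteq X'\cup A'$.
\item[(iv)] If $d_G(u)\ge k+2$, then $|A\cap X'|+|A'\cap X|\ge d$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $uv$ is an edge of $G-uw$ and $uw$ is an edge of $G-uv$, we have
\begin{equation}\label{eq:vw}
v\in A'\cup X'\qquad\text{and}\qquad w\in A\cup X .
\end{equation}

(i) Suppose that $Z$ contains a set $S$ of size $k$. If both $X$ and $X'$ had more than $k$ vertices, then by (W2) and Observation~\ref{obs:witness}(ii) a perfect matching of $G-S$ would contain both $uv$ and $uw$. Hence one of $X$ and $X'$ has size $k$, and this set equals $Z$.

(ii) A satellite of $X$ induces a connected subgraph, and by \eqref{eq:vw} it contains neither $u$ nor $w$. So if it avoids $X'$, then it lies in a piece $D'$ of $X'$, and all its outside neighbors lie in $X\cap(X'\cup D')=Z\cup(D'\cap X)$. Thus the $m$ satellites in $D'$ are odd components of $G-(Z\cup(D'\cap X))$, and $u$ lies in another component. Observation~\ref{obs:surplus} gives $|Z|+|D'\cap X|\ge k+m$.

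(iii) By \eqref{eq:vw}, we have $v\in A'$ and $w\notin B$. As $B$ induces a connected subgraph avoiding $X'$, it follows that $B\subseteq A'$. Let $X_0=Z\cup(A'\cap X)$. Then $B$ and the $a$ satellites in $A'$ are components of $G-uv-X_0$, and none of them contains $u$. We have $|X_0|\ge k+a$. This follows from (ii) if $a\ge1$, and from the $k$-connectivity of $G-uv$ if $a=0$. Hence $|A'\cap X|\ge d+a$.

Suppose that $|X_0|=k+a$. If $|X_0|>k$, then $|X|>k$, and so $|B|$ is odd. Therefore $X_0$ is the cut of a witness for $uv$. Since $X_0\subseteq X$ and our witness is smallest, $X=X_0\subseteq X'\cup A'$.

(iv) Let $Q=Z\cup(A\cap X')\cup(A'\cap X)$. Apart from $uv$ and $uw$, every edge of $G$ leaving $A\cap A'$ ends in $Q$. If $A\cap A'=\{u\}$, then $k+2\le d_G(u)\le|Q|+2$. Otherwise $Q\cup\{u\}$ separates $(A\cap A')\setminus\{u\}$ from $v$, so $|Q|+1\ge k+1$. In both cases $|Q|\ge k$.
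\end{proof}

\section{A removable edge on a prescribed cycle}\label{sec:cycle}

Theorem~\ref{thm:cycle} follows quickly from the next inequality, which compares the far side of one witness with the near side of the other.

\begin{theorem}\label{thm:key}
Let $G$ be a $k$-firm graph, and let $(u,v,X,A,B)$ and $(u,w,X',A',B')$ be smallest witnesses for distinct edges $uv$ and $uw$. If $d_G(u)\ge k+2$, then
\[
|B|+|X|<|A'|+|X'| .
\]
\end{theorem}

\begin{proof}
Let $Z$, $d$, and $a$ be as in Lemma~\ref{lem:overlap}. Let $s=|X|-k$ and $s'=|X'|-k$ be the numbers of satellites of $X$ and $X'$. Then
\begin{equation}\label{eq:diff}
|X\setminus X'|=d+s\qquad\text{and}\qquad|X'\setminus X|=d+s'.
\end{equation}
We first dispose of the case in which the two witnesses are nested.

\begin{claim}\label{clm:nested}
The inclusions $X'\subseteq X\cup A$ and $X\subseteq X'\cup A'$ are equivalent.
\end{claim}

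\begin{proof}
By symmetry it suffices to show that the first implies the second. If $X'\subseteq X\cup A$, then $B$ and all satellites of $X$ avoid $X'$. Hence $s-a$ satellites of $X$ lie in pieces of $X'$ other than $A'$. By Lemma~\ref{lem:overlap}(i) and (ii), these pieces contain at least $s-a$ vertices of $X$. So \eqref{eq:diff} gives $|A'\cap X|\le d+a$, and Lemma~\ref{lem:overlap}(iii) yields $X\subseteq X'\cup A'$.
\end{proof}

Suppose that the two inclusions hold. Then $B\subseteq A'$ by Lemma~\ref{lem:overlap}(iii), so $B$, $X\setminus X'$, and $\{u\}$ are disjoint subsets of $A'$. Hence $|B|+|X|<|A'|+|Z|\le|A'|+|X'|$, as required.

From now on we assume that neither inclusion holds. By Lemma~\ref{lem:overlap}(i), this implies $d\ge1$.

Let $\mathcal F$ be the family consisting of $B$ and the $s$ satellites of $X$. Let $p$ be the number of members of $\mathcal F$ contained in $A'$. Let $q$ be the number of members of $\mathcal F$ that avoid $X'$ and are not contained in $A'$. By Lemma~\ref{lem:overlap}(iii), the members counted by $q$ are satellites. Define $p'$ and $q'$ in the same way with the two witnesses interchanged.

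If $p\ge1$, then $|A'\cap X|\ge d+p$. Indeed, if $B\not\subseteq A'$, then $p=a$ and Lemma~\ref{lem:overlap}(ii) applies. If $B\subseteq A'$, then $p=a+1$, and the inequality in Lemma~\ref{lem:overlap}(iii) is strict because $X\not\subseteq X'\cup A'$. Similarly, if $p'\ge1$, then $|A\cap X'|\ge d+p'$. Using Lemma~\ref{lem:overlap}(iv) when $p=p'=0$, we obtain in every case
\begin{equation}\label{eq:near}
|A\cap X'|+|A'\cap X|\ge d+p+p'.
\end{equation}

For a piece $D\ne A$ of $X$ and a piece $D'\ne A'$ of $X'$, define the \emph{excesses}
\[
\varepsilon(D)=\max\{|D\cap X'|-1,\,0\}\qquad\text{and}\qquad\varepsilon(D')=\max\{|D'\cap X|-1,\,0\}.
\]
Let $\mathcal E$ be the sum of the excesses of all these pieces, taken over both witnesses.

\begin{claim}\label{clm:excess}
We have $q=q'=0$ and $\mathcal E\le d-2$.
\end{claim}

\begin{proof}
The pieces of $X$ partition the set $X'\setminus X$, and exactly $s+1-p-q$ members of $\mathcal F$ meet it. With \eqref{eq:diff}, this and the symmetric statement give
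\begin{align*}
d+s'&\ge|A\cap X'|+(s+1-p-q)+\sum_{D\ne A}\varepsilon(D),\\
d+s&\ge|A'\cap X|+(s'+1-p'-q')+\sum_{D'\ne A'}\varepsilon(D').
\end{align*}
Adding these inequalities and using \eqref{eq:near}, we get
\[
\mathcal E\le d-2+q+q'.
\]
On the other hand, each satellite counted by $q$ or $q'$ lies in a piece of the other witness that does not contain $u$. By Lemma~\ref{lem:overlap}(ii), a piece containing $m\ge1$ of these satellites has excess at least $d-1+m$. Since $d\ge1$, the assumption $q+q'\ge1$ would give $\mathcal E\ge d-1+q+q'$, which is a contradiction.
\end{proof}

\begin{claim}\label{clm:far}
$B\subseteq A'\cup X'$.
\end{claim}

\begin{proof}
Suppose that $B$ meets a piece $D'\ne A'$ of $X'$. By \eqref{eq:vw}, the set $B\cap D'$ contains none of $u$, $v$, and $w$. Therefore $Z\cup(B\cap X')\cup(D'\cap X)$ separates $B\cap D'$ from $u$ in $G$. By Claim~\ref{clm:excess}, this vertex cut has size at most
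\[
(k-d)+(\varepsilon(B)+1)+(\varepsilon(D')+1)\le k .
\]
This is impossible, since $G$ is $(k+1)$-connected.
\end{proof}

As $q=0$, each of the $s-a$ satellites of $X$ not contained in $A'$ meets $X'$. Hence
\[
d+s'\ge|A\cap X'|+|B\cap X'|+(s-a).
\]
The set $A'$ contains $u$, the sets $B\cap A'$ and $A'\cap X$, and $a$ satellites of $X$, and all of these are pairwise disjoint. Hence
\[
|A'|\ge1+|B\cap A'|+|A'\cap X|+a .
\]
We add the last two inequalities and apply Claim~\ref{clm:far} and \eqref{eq:near}. The result is $|A'|+d+s'\ge1+|B|+s+d$, that is, $|A'|+|X'|>|B|+|X|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Write $C=x_1x_2\cdots x_mx_1$, with indices modulo $m$, and suppose that every edge of $C$ is essential. By Observation~\ref{obs:witness}(iv), each edge $x_ix_{i+1}$ has a smallest witness $(x_i,x_{i+1},X_i,A_i,B_i)$. By Observation~\ref{obs:witness}(i), its reverse $(x_{i+1},x_i,X_i,B_i,A_i)$ is also a smallest witness. Apply Theorem~\ref{thm:key} to this reverse and to $(x_{i+1},x_{i+2},X_{i+1},A_{i+1},B_{i+1})$. We obtain
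\[
|A_i|+|X_i|<|A_{i+1}|+|X_{i+1}|
\]
for every $i$. Summing over $i$ gives a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to treat graphs with a vertex cut of size $k$. We keep a smallest component behind such a cut and turn the cut into a clique, as in the usual decomposition of a bicritical graph along its $2$-vertex cuts \cite{lp}. The main point is to show that an edge which is removable in the smaller graph is removable in the original one. This is done by overlapping a witness with the cut.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is $(k+1)$-connected, we apply Theorem~\ref{thm:cycle} to any cycle of $G$. Otherwise $G$ has a vertex cut of size $k$. Among all such cuts $T$ and all components $K$ of $G-T$, choose a pair with $|K|$ minimum, and put $L=V(G)\setminus(K\cup T)$. Then $|L|\ge|K|$. By Observation~\ref{obs:surplus}, every component of $G-T$ is even, so $|K|$ and $|L|$ are even.

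Let $G^*$ be obtained from $G[K\cup T]$ by adding all missing edges between vertices of $T$. Every vertex of $K$ has the same neighbors in $G^*$ as in $G$.

\begin{claim}\label{clm:firm}
$G^*$ is $k$-firm.
\end{claim}

\begin{proof}
The graph $G^*$ has at least $k+2$ vertices. Let $S\subseteq K\cup T$ have size $k$, and take a perfect matching of $G-S$. Since $|L|$ is even, an even number of vertices of $T$ are matched into $L$. Discard the matching edges that meet $L$, and pair up these vertices by edges of the clique $T$. This gives a perfect matching of $G^*-S$.

Now suppose that $G^*$ has a vertex cut $S$ with $|S|\le k$. As $T$ is a clique, some component $K_0$ of $G^*-S$ is contained in $K$. Then $K_0$ is a component of $G-S$ disjoint from $L$, so $S$ is a vertex cut of $G$ and $|S|=k$. The choice of $K$ gives $K_0=K$. Since $G$ is $k$-connected, every vertex of $T$ has a neighbor in $K$, and so $S=T$. But $G^*-T=G[K]$ is connected, which is a contradiction.
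\end{proof}

Since $\delta(G)\ge k+2$ and $|T|=k$, the graph $G[K]$ has minimum degree at least $2$ and therefore contains a cycle. The vertices of this cycle have degree at least $k+2$ in $G^*$. By Claim~\ref{clm:firm} and Theorem~\ref{thm:cycle}, there is an edge $uv$ with $u,v\in K$ such that
\[
H=G^*-uv\quad\text{is $k$-firm.}
\]
We show that $G-uv$ is $k$-factor-critical.

Suppose not. By Observation~\ref{obs:witness}(iii), the edge $uv$ has a witness $(u,v,X,A,B)$ in $G$ with $|A|$ and $|B|$ odd. For the rest of the proof, put
\[
Z=X\cap T,\qquad d=k-|Z|=|T\setminus X|,\qquad\alpha=|A\cap T|,\qquad\beta=|B\cap T|.
\]
By symmetry we may assume that $\alpha\le\beta$. Each satellite of $X$ lies in $K$, lies in $L$, or meets $T$. Let $a$, $b$, and $t$ be the numbers of satellites of these three kinds. Then
\begin{equation}\label{eq:T}
\alpha+\beta+t\le d ,
\end{equation}
and, since $X$ has exactly $|X|-k$ satellites,
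\begin{equation}\label{eq:split}
|X\cap K|+|X\cap L|=d+a+b+t .
\end{equation}

\begin{claim}\label{clm:inside}
We have $|X\cap K|\ge d+a+1-\alpha$ and $|X\cap K|\ge d+a+2-\alpha-\beta$.
\end{claim}

\begin{proof}
Let $X_0=Z\cup(X\cap K)$, so that $|X_0|=k-d+|X\cap K|$. The $a$ satellites in $K$ are odd components of $H-X_0$ that contain neither $u$ nor $v$.

Suppose first that $\alpha=0$. Then $A\subseteq K$, so $A$ is a further odd component of $H-X_0$, and it does not contain $v$. Observation~\ref{obs:surplus}, applied to $H$, gives $|X_0|\ge k+a+1$. If also $\beta=0$, then $B$ is one more odd component, and $|X_0|\ge k+a+2$.

Suppose next that $\alpha\ge1$. If $a\ge1$, then Observation~\ref{obs:surplus} gives $|X_0|\ge k+a\ge k+a+1-\alpha$. If $a=0$, we use the fact that $X_0\cup(A\cap T)$ separates $A\cap K$ from $v$ in $H$. Since $H$ is $(k+1)$-connected, $|X_0|+\alpha\ge k+1$.

This proves the first inequality in all cases, and the second when $\beta=0$. When $\beta\ge1$, the second follows from the first.
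\end{proof}

By \eqref{eq:split} and Claim~\ref{clm:inside},
\begin{equation}\label{eq:outside}
|X\cap L|\le b+t+\alpha-1\qquad\text{and}\qquad|X\cap L|\le b+t+\alpha+\beta-2 .
\end{equation}

\begin{claim}\label{clm:outside}
We have $b=0$ and $L\subseteq X$.
\end{claim}

\begin{proof}
The $b$ satellites in $L$ are odd components of $G-(Z\cup(X\cap L))$ that do not contain $u$. If $b\ge1$, then Observation~\ref{obs:surplus} and \eqref{eq:T} give $|X\cap L|\ge d+b\ge b+t+\alpha+\beta$, contrary to \eqref{eq:outside}. Thus $b=0$.

Suppose that a piece $D$ of $X$ meets $L$. Then $Z\cup(X\cap L)\cup(D\cap T)$ separates $D\cap L$ from $u$ in $G$. Since $G$ is $k$-connected,
\[
|X\cap L|\ge d-|D\cap T|=|T\setminus(X\cup D)| .
\]
If $D$ is $A$ or $B$, the right-hand side is at least $t+\alpha$. Otherwise it is at least $(t-1)+\alpha+\beta$. Either bound contradicts \eqref{eq:outside}.
\end{proof}

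Claim~\ref{clm:outside}, together with \eqref{eq:outside} and \eqref{eq:T}, yields
\[
|L|\le t+\alpha-1\le d-\beta-1\le d-\alpha-1 .
\]
But Claim~\ref{clm:inside} gives $|K|\ge|X\cap K|\ge d-\alpha+1$. Hence $|K|>|L|$, which contradicts the choice of $K$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We close with two consequences and a comparison with earlier bounds.

A connected graph with a perfect matching and at least $2p+2$ vertices is \emph{$p$-extendable} if every matching of size $p$ is contained in a perfect matching. It is \emph{minimal} if the deletion of any edge destroys this property. Lou and Yu \cite{ly} conjectured that a minimal $p$-extendable graph of order at most $4p$ has minimum degree $p+1$, $2p$, or $2p+1$. For bipartite graphs the minimum degree is $p+1$ by a theorem of Lou \cite{lou}.

Zhang, Wang, and Lou \cite{zwl} proved that every non-bipartite $p$-extendable graph of order at most $4p-2$ is $2p$-factor-critical, and they pointed out the resulting link with Conjecture~\ref{conj:fs}. Thus the Lou--Yu conjecture holds for all orders below $4p$. Our argument does not cover order exactly $4p$.

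\begin{corollary}\label{cor:ext}
Every non-bipartite minimal $p$-extendable graph of order less than $4p$ has minimum degree $2p+1$.
\end{corollary}

\begin{proof}
The order is even, so the graph is $2p$-factor-critical by \cite{zwl}. Every $2p$-factor-critical graph is $p$-extendable, so the graph is minimal $2p$-factor-critical. Now apply Theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:cycle} also yields removable matchings, in the spirit of \cite{ckp}.

\begin{corollary}\label{cor:matching}
Every $k$-firm graph $G$ with $\delta(G)\ge k+2$ has a matching $M$ of size at least $(\delta(G)-1)/2$ such that $G-M$ is $k$-firm, where only the edges of $M$ are deleted.
\end{corollary}

\begin{proof}
Take a largest matching $M$ such that $G-M$ is $k$-firm. If $M$ is perfect, we are done. Otherwise, the vertices not covered by $M$ have degree at least $k+2$ in $G-M$, and all edges between them are essential in $G-M$. By Theorem~\ref{thm:cycle} they induce a forest, so one of them has degree at most $2|M|+1$ in $G$.
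\end{proof}

The connectivity hypothesis cannot be dropped from Corollary~\ref{cor:count}. To see this, take $m\ge4$ disjoint pairs of vertices $P_1,\dots,P_m$. Join $P_i$ completely to $P_{i+1}$ for each $i<m$, and add one edge inside $P_1$ and one inside $P_m$. It is easy to check that this graph is $2$-factor-critical. It is also minimal. The two added edges have ends of degree $3$, and an edge between $P_i$ and $P_{i+1}$ lies in every perfect matching of the graph obtained by deleting the other two vertices of $P_i\cup P_{i+1}$. However, the graph has only four vertices of degree $3$, and $P_2\cup P_3$ induces a cycle on vertices of degree $4$.

Table~\ref{tab:count} compares the lower bounds. We do not know whether the constant $k/(2k+1)$ is best possible for all $k$, nor whether a linear bound holds without the connectivity hypothesis when $k\ge3$.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|l}
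\hline
class of graphs & lower bound & source\\
\hline
$k=2$ & $4$ (sharp) & \cite{gwz}\\
all $k$ & $1$ & Theorem~\ref{thm:main}\\
$(k+1)$-connected, claw-free & $(k-1)n/(2k)$ & \cite{gllz}\\
$(k+1)$-connected & $(kn+2)/(2k+1)$ & Corollary~\ref{cor:count}\\
\hline
\end{tabular}
\caption{Lower bounds on the number of vertices of degree $k+1$ in a minimal $k$-factor-critical graph of order $n$.}
\label{tab:count}
\end{table}

\end{document}
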